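\documentclass[prd,preprint,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\zb}{\bar{z}}

\begin{document}

\title{Gluon spin-flip contributions to continuum diphoton production
beyond the leading small-$x$ logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The azimuthal distribution of photon pairs produced in gluon fusion at
small transverse momentum is controlled by the spin-flip (linearly
polarized) gluon distribution. Its matching coefficients are known
through three loops, and to all orders in the leading small-$x$
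logarithms. We determine this distribution in terms of the unpolarized
one at next-to-leading logarithmic (NLL) accuracy in $x$, to all orders
in the strong coupling, with running coupling and quark mixing included.
The result involves one new function, which we compute in closed form.
It reproduces the NLL terms of the two- and three-loop coefficients in
both parton channels and predicts the NLL term of the four-loop gluon
coefficient. All spin-flip terms of the resummed $gg\to\gamma\gamma$
cross section are thereby expressed at this accuracy through unpolarized
distributions.
\end{abstract}

\maketitle

\section{Introduction}

Photon pairs with an invariant mass $Q$ of a few tens of GeV probe gluons
with momentum fractions $x\sim10^{-3}$ at the Large Hadron Collider. When
the transverse momentum $Q_T$ of the pair is small, the perturbative
series contains logarithms of both $Q_T/Q$ and $x$. The two kinds of
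logarithms affect the polarization of the colliding gluons as well as
their number.

Nadolsky, Bal\'azs, Berger, and Yuan \cite{NBBY} applied
Collins-Soper-Sterman resummation \cite{CSS} to $gg\to\gamma\gamma$. They
found that it requires a second transverse-momentum-dependent (TMD)
distribution $\cP'$, in which gluons of opposite helicities interfere.
This is the linearly polarized distribution of Ref.~\cite{MR}. They
obtained its $\cO(\alpha_s)$ gluon term and omitted it from their resummed
cross section. Catani and Grazzini \cite{CG} later gave the all-order
structure of these terms, including a quark contribution at
$\cO(\alpha_s)$; see also Refs.~\cite{QSV,EKMP}. The matching coefficients
of $\cP'$ are now known at two loops \cite{GLSV,Luo2} and three loops
\cite{Zhu}. The unpolarized distribution $\cP$ \cite{EMV,Luo3} and the
$gg\to\gamma\gamma$ helicity amplitudes \cite{BDD,BCMT} are also known
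through three loops.

At small $x$, all-order results for the matching coefficients stop at
leading logarithmic (LL) accuracy. In that approximation dilute gluons are
fully polarized along their transverse momentum \cite{MZ,DQXY}, and the
coefficients were resummed by Marzani \cite{Marzani}. One-loop corrections
to the gluon TMD operator in high-energy kinematics have been computed by
several groups \cite{BT,Hent,MSTT,CISY}. To our knowledge, they have not
been turned into a resummation of the matching coefficients beyond LL.

In this paper we obtain the relation between $\cP'$ and $\cP$ at
next-to-leading logarithmic (NLL) accuracy in $x$, to all orders in
$\alpha_s$. An exact identity expresses $\cP'$ through $\cP$ and the
density of gluons polarized \emph{perpendicular} to their transverse
momentum. That density has no LL term, so its NLL term follows from a tree
amplitude and LL evolution. The same mechanism allowed Catani and Hautmann
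to compute the NLL quark anomalous dimensions \cite{CH}. The tree amplitude
is one projection of the real-emission vertex studied in
Refs.~\cite{BT,Hent,MSTT,CISY}, and we claim no novelty for it. The new
results are its Mellin transform (\ref{t}), the all-order relations
(\ref{main})--(\ref{rho}), and the four-loop coefficient (\ref{h4}).

Section~\ref{sec:not} fixes the notation and states the factorization
results that we take as input. Section~\ref{sec:th} derives the NLL
relation and applies it to the diphoton cross section. In
Sec.~\ref{sec:fo} we compare its expansion with the two- and three-loop
calculations and extend it to four loops. Section~\ref{sec:sum} contains
our conclusions. The amplitude is derived in Appendix~\ref{app:amp}, and
its Mellin transform in Appendix~\ref{app:mel}.

\section{Notation and Factorization}\label{sec:not}

\subsection{Notation}

The reaction is $h_1h_2\to\gamma\gamma X$ at energy $\sqrt S$. The pair has
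rapidity $y$, and $x_{1,2}=Qe^{\pm y}/\sqrt S$. The photon angles
$\theta_*,\varphi_*$ refer to the Collins-Soper frame \cite{CS}. Transverse
vectors are boldface, and $k=|\bk|$. The impact parameter is $b$, and
$\mu_b=2e^{-\gamma_E}/b$. We write $\zb=1-z$ and
\begin{equation}
\ab=\frac{\alpha_sC_A}{\pi},\qquad r=\frac{C_F}{C_A},\qquad
\nu=\frac{N_f}{C_A},\qquad \beta=\frac{11}{12}-\frac{\nu}{6},
\end{equation}
so that $d\ab/d\ln\mu^2=-\beta\ab^2+\dots$.

Moments are defined by $X(N)=\int_0^1dx\,x^NX(x)$. A pole $1/N^{m+1}$ then
corresponds to $\ln^m(1/x)/(m!\,x)$. We expand at fixed $u=\ab/N$,
\begin{equation}
X=X_0(u)+\ab X_1(u)+\cO(\ab^2),
\label{count}
\end{equation}
and call $X_0$ and $X_1$ the LL and NLL parts. These labels always refer to
logarithms of $x$. All statements concern the leading-twist perturbative
series. The $\overline{\rm MS}$ gluon and singlet-quark densities $f_a$,
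$a=g,q$, obey $df_a/d\ln\mu^2=\sum_{a'}\gamma_{aa'}f_{a'}$.

\subsection{Transverse momentum factorization}

A gluon in an unpolarized hadron is described by the matrix
\begin{equation}
\cP^{ij}(x,\bk;Q)=\frac{1}{2\pi}\left[\delta^{ij}F
+\left(\frac{2k^ik^j}{k^2}-\delta^{ij}\right)H\right].
\label{Pij}
\end{equation}
We use the standard soft-subtracted definition \cite{Collins,EKMP}, with
the renormalization and rapidity scales both equal to $Q$. The
distributions $\cP$ and $\cP'$ are defined by
\begin{equation}
\int_0^\infty\! dk^2J_0(kb)F=e^{-\cS/2}\,\cP ,\qquad
\int_0^\infty\! dk^2J_2(kb)H=e^{-\cS/2}\,\cP' .
\label{hankel}
\end{equation}
They share one Sudakov exponent \cite{CG,EKMP},
\begin{equation}
\cS=\int_{\mu_b^2}^{Q^2}\frac{d\mu^2}{\mu^2}
\left[\mathcal A\ln\frac{Q^2}{\mu^2}+\mathcal B\right],\qquad
\mathcal A=\ab+\cO(\ab^2),\quad \mathcal B=-2\beta\ab+\cO(\ab^2),
\label{sud}
\end{equation}
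which is independent of $N$. At small $b$,
\begin{equation}
\cP=\sum_a\cC_a\big(N,\alpha_s(\mu_b)\big)f_a(N,\mu_b),\qquad
\cP'=\sum_a\cC'_a\big(N,\alpha_s(\mu_b)\big)f_a(N,\mu_b).
\label{ope}
\end{equation}
At one loop, $\cC'_g(z)=\ab\,\zb/z$ \cite{NBBY} and
$\cC'_q(z)=r\ab\,\zb/z$ \cite{CG}.

\subsection{High-energy factorization}\label{sec:hef}

We use three standard results.

(a) The LL anomalous dimension $M_s(u)=u+2\zeta_3u^4+\dots$ solves
$u\chi(M_s)=1$, where $\chi(M)=2\psi(1)-\psi(M)-\psi(1-M)$. In the notation
of Eq.~(\ref{count}) \cite{CH},
\begin{equation}
\gamma_{gg,0}=M_s,\quad \gamma_{gq,0}=rM_s,\quad
\gamma_{qg,0}=\gamma_{qq,0}=0,\quad
\gamma_{qq,1}=r\left(\gamma_{qg,1}-\frac{\nu}{3}\right).
\label{gam}
\end{equation}
The functions $\gamma_{qg,1}$ and $\gamma_{gg,1}$ are determined to all
orders by Refs.~\cite{CH,FL}; see Ref.~\cite{BM} for the
$\overline{\rm MS}$ conventions.

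(b) Through NLL accuracy, an inclusive quantity at small $x$ is the
convolution of an impact factor, the BFKL Green function, and a target
factor \cite{FL,FF}. The impact factor describes the coupling to a
Reggeized gluon of transverse momentum $\bq$. Its one-loop correction
contains the interference of the one-loop and Born vertices, the real
emission of one parton, and subtraction terms built from the Born impact
factor. We apply this factorization to $\cP^{ij}$, for which it was worked
out at one loop in Ref.~\cite{Hent}. The Born impact factor of $\cP^{ij}$
is $\delta^2(\bk-\bq)\,q^iq^j/q^2$.

(c) Suppose that the first nonzero impact factor $I(\bq)$ of a quantity $X$
is finite at $N=0$. Then the leading series in $u$ of its
$\overline{\rm MS}$ coefficient functions is \cite{CCH,CH}
\begin{equation}
X_g=R(M)\,M\!\int\!\frac{d^2\bq}{\pi q^2}\Big(\frac{q^2}{\mu^2}\Big)^{M}
I(\bq)\,\bigg|_{M=M_s},\qquad
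X_q=r\big(X_g-X_g^{\rm LO}\big)+X_q^{\rm LO}.
\label{CH}
\end{equation}
Here $X_a^{\rm LO}$ is the lowest-order coefficient for an on-shell parton
at $N=0$, and
\begin{equation}
R(M)=\left[\frac{\Gamma(1-M)\chi(M)}{-M\,\Gamma(1+M)\chi'(M)}\right]^{1/2}
\exp\left[M\psi(1)+\int_0^M\!dv\,\frac{\psi'(1)-\psi'(1-v)}{\chi(v)}\right].
\end{equation}
A prime on a function of $M$ denotes its derivative.

Applied to the Born impact factor, Eq.~(\ref{CH}) gives the LL result of
Ref.~\cite{Marzani},
\begin{equation}
\cC_{g,0}=c,\qquad \cC_{q,0}=r(c-1),\qquad
\cC'_{g,0}=\frac{M_s\,c}{1-M_s},\qquad \cC'_{q,0}=r\,\cC'_{g,0},
\label{LL}
\end{equation}
where $c=c(M_s)$ and
\begin{equation}
c(M)=R(M)E(M)=1+2\zeta_3M^3+\dots,\qquad
E(M)=e^{2\gamma_EM}\frac{\Gamma(1+M)}{\Gamma(1-M)}.
\end{equation}

\section{Theoretical Presentation}\label{sec:th}

\subsection{An exact relation between the two distributions}

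Let $\be$ be a transverse unit vector with $\be\cdot\bk=0$. The density of
gluons polarized along $\be$ is proportional to
\begin{equation}
D\equiv F-H=2\pi\,e^ie^j\,\cP^{ij}.
\end{equation}
The Bessel functions in Eq.~(\ref{hankel}) satisfy
\begin{equation}
\left(1+\frac{\partial}{\partial\ln b^2}\right)J_2(kb)
=-\frac{\partial J_0(kb)}{\partial\ln b^2}=\frac{kb}{2}J_1(kb).
\end{equation}
It follows that
\begin{equation}
e^{-\cS/2}\cP'+\frac{\partial}{\partial\ln b^2}
\Big[e^{-\cS/2}(\cP+\cP')\Big]
=-\int_0^\infty\!dk^2\,\frac{kb}{2}J_1(kb)\,D(k;Q).
\label{ident}
\end{equation}
At each order, $k^2F$ and $k^2H$ are polynomials in $\ln k$ for $k>0$. The
differentiated integrals therefore converge uniformly on compact intervals
of $b>0$. The weight vanishes like $k^2$ at the origin, so terms supported
at $k=0$ do not contribute.

We now set $Q=\mu_b$, after differentiating. With Eq.~(\ref{sud}) we obtain
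\begin{equation}
\cP'=\left(\frac{d}{d\ln\mu_b^2}+\frac{\mathcal B}{2}\right)(\cP+\cP')
-\mathcal T,\qquad
\mathcal T=\int_0^\infty\!dk^2\,\frac{kb}{2}J_1(kb)\,D(k;\mu_b).
\label{exact}
\end{equation}
This equation holds for all $x$ and to all orders. It remains to find
$\mathcal T$ at NLL accuracy.

\subsection{Small-$x$ asymptotics of the perpendicular density}

The Born vertex for polarization $\be$ is proportional to $\be\cdot\bq$ at
$\bq=\bk$. It vanishes identically, in any number of dimensions. By item
(b) of Sec.~\ref{sec:hef}, this has three consequences. First, $D$ has no
LL part. Second, the NLL corrections to the Green function and to the
target factor drop out of $D$, because they are convolved with the Born
impact factor. Third, the virtual correction to the impact factor, its
ultraviolet counterterm, and its high-energy subtraction all vanish,
because each contains the Born vertex.

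The NLL part of $D$ therefore comes from the emission of one real gluon,
together with its soft subtraction. Let this gluon have transverse momentum
$\bl=\bq-\bk$ and carry the fraction $\zb$ of the Reggeized gluon's
light-cone momentum. Appendix~\ref{app:amp} shows that the impact factor of
$D$ at $N=0$ is $I=\ab\int_0^1dz\,K$, with
\begin{equation}
K=\frac{z\zb\,(k^2-\ell^2)^2}{2q^2\Delta^2}
+\left[\frac{z}{(1-z)_+}+\frac{\delta(1-z)}{2}\ln\frac{Q^2}{\ell^2}\right]
\frac{2(\be\cdot\bq)^2}{q^2\Delta},
\qquad \Delta=\zb k^2+z\ell^2 .
\label{K}
\end{equation}
This kernel has no $1/z$ singularity, and it is bounded as $q\to0$. It is
also integrable at $\ell\to0$, since $\be\cdot\bq=\be\cdot\bl$. Hence
Eq.~(\ref{CH}) applies.

The integral over $\bq$ is evaluated in Appendix~\ref{app:mel}. The gluon
coefficient of $D$ is
\begin{equation}
D_g=\frac{\ab R(M)}{k^2}\Big(\frac{k^2}{\mu^2}\Big)^{M}
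\left\{t(M)+\frac{1}{2(1-M)}
\left[\ln\frac{Q^2}{k^2}+\frac{E'(M)}{E(M)}\right]\right\}_{M=M_s}
+\cO(\ab^2),
\label{Dg}
\end{equation}
where
\begin{equation}
t(M)=\frac{\chi(M)}{1-M}-\frac{(2-M)(3-M)}{2(3-2M)}\,\Phi(M)
+\frac{M^2}{2(3-2M)(1-M)^2}
\label{t}
\end{equation}
and
\begin{equation}
\Phi(M)=\sum_{m=0}^\infty\frac{\Gamma(m+M)\Gamma(m+1-M)}{(m!)^2\,(m+1-M)}
=\frac{\pi\,{}_3F_2(M,1-M,1-M;1,2-M;1)}{(1-M)\sin\pi M}.
\label{Phi}
\end{equation}
The poles at $M=0$ cancel in Eq.~(\ref{t}). The first coefficients of
$t(M)=\sum_nt_nM^n$ are
\begin{align}
t_0&=-\frac56, &
t_2&=-\frac{341}{54}+\frac{11}{6}\zeta_2+3\zeta_3,\nonumber\\
t_1&=-\frac{49}{18}+\zeta_2, &
t_3&=-\frac{1097}{81}+\frac{67}{18}\zeta_2+\frac{23}{6}\zeta_3
+\frac{11}{4}\zeta_4 .
\label{tn}
\end{align}

To pass to $b$ space we use
\begin{equation}
\int_0^\infty\!dk^2\,\frac{kb}{2}J_1(kb)\,(k^2)^{M-1}=\mu_b^{2M}E(M),
\end{equation}
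which holds in a neighborhood of $M=0$. Its derivative with respect to $M$
shows that $\ln k^2$ is replaced by $\ln\mu_b^2+E'/E$. The square bracket
in Eq.~(\ref{Dg}) thus becomes $\ln(Q^2/\mu_b^2)$. At $\mu=\mu_b$ the
coefficient of this logarithm is $\ab c/[2(1-M_s)]$. This equals
$\mathcal A(\cC_{g,0}+\cC'_{g,0})/2$, as the left side of
Eq.~(\ref{ident}) requires.

Setting $Q=\mu_b$ leaves $\mathcal T_g=\ab\,t\,c$, with $t=t(M_s)$. The
one-loop values are $\mathcal T_g^{\rm LO}=-5\ab/6$ and
$\mathcal T_q^{\rm LO}=r\ab/4$ (Appendix~\ref{app:amp}). The second part of
Eq.~(\ref{CH}) then gives $\mathcal T_q=r\ab\,(t\,c+13/12)$.

\subsection{Resummation of the spin-flip term}

Inserting $\mathcal T$ into Eq.~(\ref{exact}), we arrive at our main
result:
\begin{equation}
\boxed{\;\cP'=\left(\frac{d}{d\ln\mu_b^2}-\beta\ab\right)(\cP+\cP')
-\ab\left[t\,c\,(f_g+rf_q)+\frac{13}{12}\,rf_q\right]+\cO(\ab^2).\;}
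\label{main}
\end{equation}
The remainder is taken at fixed $u$, so Eq.~(\ref{main}) controls the terms
$\alpha_s^n/N^n$ and $\alpha_s^n/N^{n-1}$ for every $n$.

To solve it, we substitute Eq.~(\ref{ope}) and compare the coefficients of
$f_g$ and $f_q$. The derivative acts on the densities through
Eq.~(\ref{gam}), and on an LL coefficient as $-\beta\ab\,u\,d/du$. The LL
terms reproduce the spin-flip coefficients in Eq.~(\ref{LL}). With
$s=c/(1-M_s)$, the NLL terms give
\begin{align}
(1-M_s)\,\cC'_{g,1}={}&M_s\,\cC_{g,1}+s\,\gamma_{gg,1}
+r(s-1)\gamma_{qg,1}-\beta\frac{d(us)}{du}-t\,c,
\label{Cg}\\
\cC'_{q,1}={}&rM_s\big(\cC_{g,1}+\cC'_{g,1}\big)+s\,\gamma_{gq,1}
+r(s-1)\gamma_{qq,1}\nonumber\\
&-r\beta\left[\frac{d(us)}{du}-1\right]-r\left(t\,c+\frac{13}{12}\right).
\label{Cq}
\end{align}
Since $M_s=\cO(u)$, the $n$-loop spin-flip coefficients require the
unpolarized coefficient only through $n-1$ loops.

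The functions $\cC_{g,1}$ and $\gamma_{gq,1}$ are not known to all orders.
Both drop out of the degree of polarization. To see this, note that
$\kappa=f_q/f_g$ obeys
\begin{equation}
\frac{d\kappa}{d\ln\mu^2}
=\gamma_{qg}+(\gamma_{qq}-\gamma_{gg})\kappa-\gamma_{gq}\kappa^2 .
\end{equation}
For a series in $\ab$ at fixed $u$, the derivative raises the order by one.
The leading equation is $M_s\kappa(1+r\kappa)=0$. Its two simple roots
extend uniquely to the solutions
\begin{equation}
\kappa_+=\ab\,\frac{\gamma_{qg,1}}{M_s}+\cO(\ab^2),\qquad
\kappa_-=-\frac1r+\cO(\ab).
\end{equation}
Any singlet density is a sum of two components with these ratios. Up to
$\cO(\ab^2)$, their logarithmic derivatives are
\begin{equation}
\gamma_+=\gamma_{gg}+r\gamma_{qg}\equiv M_s+\ab\,\gamma_{+,1},\qquad
\gamma_-=\gamma_{qq}-r\gamma_{qg}=-\frac{r\nu}{3}\ab .
\end{equation}

Write $\cP=\cP_++\cP_-$ for the corresponding split, and put
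$\cP'=\rho_+\cP_++\rho_-\cP_-$. By Eq.~(\ref{LL}),
$\cP_+=cf_{g+}[1+\cO(\ab)]$ and $\cP_-=-rf_{q-}[1+\cO(\ab)]$. The
$\cO(\ab)$ terms change $d\ln\cP_\pm/d\ln\mu_b^2$ only at $\cO(\ab^2)$. At
leading order, the square bracket in Eq.~(\ref{main}) equals $t\,\cP_+$ on
the first component and $-\frac{13}{12}\cP_-$ on the second. Therefore
\begin{align}
\rho_+&=(1+\rho_+)\left(\gamma_++\frac{d\ln c}{d\ln\mu_b^2}-\beta\ab\right)
+\frac{d\rho_+}{d\ln\mu_b^2}-\ab\,t,\nonumber\\
\rho_-&=(1+\rho_-)(\gamma_--\beta\ab)+\frac{d\rho_-}{d\ln\mu_b^2}
+\frac{13}{12}\ab .
\end{align}
Using $dM_s/d\ln\mu^2=\beta\ab\,\chi/\chi'$, we find, up to $\cO(\ab^2)$,
\begin{equation}
\boxed{\;
\begin{aligned}
\rho_+&=\frac{M-\ab\,t(M)}{1-M}+\frac{\ab}{(1-M)^2}
\left[\gamma_{+,1}-\beta+\beta\,\frac{\chi}{\chi'}
\left(\frac{c'}{c}+\frac{1}{1-M}\right)\right],\quad M=M_s,\\
\rho_-&=\frac{\ab}{6}\,(1+\nu-2r\nu).
\end{aligned}\;}
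\label{rho}
\end{equation}
Every function in Eq.~(\ref{rho}) is known to all orders in $u$. In
particular, $\gamma_{+,1}$ is the NLL BFKL anomalous dimension \cite{FL} in
the $\overline{\rm MS}$ scheme. The LL result of Ref.~\cite{Marzani} is the
term $M/(1-M)$.

\subsection{Complete expression for the resummed cross section}

Consider two gluons with degrees of linear polarization $p_1,p_2$ along a
common axis, at azimuth $\phi$ from the plane of the photons. By parity and
Bose symmetry, the hard cross section summed over photon helicities has
the form
\begin{equation}
\Sigma_0+(p_1+p_2)\,\Sigma_2\cos2\phi
+p_1p_2\big(\widehat\Sigma_0+\Sigma_4\cos4\phi\big).
\end{equation}
The four functions of $Q$ and $\theta_*$ are bilinear in the finite
helicity amplitudes \cite{BDD,BCMT}. We normalize $\Sigma_0$ to the
function $\Sigma_g(\theta_*)$ of Ref.~\cite{NBBY} at lowest order.

The Fourier transform of Eq.~(\ref{Pij}) has polarization $-\cP'/\cP$ along
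$\mathbf b$. Integration over the direction of $\mathbf b$ turns
$\cos m\phi$ into $i^mJ_m(bQ_T)\cos m\varphi_*$, which gives the structure
found in Ref.~\cite{CG}. Let $W$ be the resummed part of the cross section.
The moments of $SW$ in $x_1$ and $x_2$, at fixed $Q$, are
\begin{align}
[SW](N_1,N_2)={}&\int_0^\infty\frac{b\,db}{2\pi}\,e^{-\cS}
\sum_{\sigma_1,\sigma_2=\pm}\cP_{\sigma_1}(N_1,b)\,\cP_{\sigma_2}(N_2,b)
\Big\{J_0(bQ_T)\big[\Sigma_0+\rho_1\rho_2\widehat\Sigma_0\big]\nonumber\\
&+J_2(bQ_T)\,(\rho_1+\rho_2)\,\Sigma_2\cos2\varphi_*
+J_4(bQ_T)\,\rho_1\rho_2\,\Sigma_4\cos4\varphi_*\Big\}.
\label{W}
\end{align}
Here $\rho_i=\rho_{\sigma_i}\big(N_i,\alpha_s(\mu_b)\big)$ is given by
Eq.~(\ref{rho}). Only unpolarized distributions remain. Relative to them,
the single and double spin-flip terms are correct at NLL accuracy in both
$x_1$ and $x_2$. The Sudakov exponent and the hard functions can be kept to
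any available order.

\section{Fixed-Order Results}\label{sec:fo}

Multiplying $\cC$ and $\cC'$ by a common $N$-independent series
$1+\cO(\alpha_s)$ changes Eq.~(\ref{main}) only at $\cO(\ab^2)$. We may
therefore use the normalization of Refs.~\cite{Luo2,Zhu,EMV,Luo3}, in which
$\cC_g$ has no one-loop term. We expand
\begin{equation}
\big\{\cC_{g,1},\ \cC'_{g,1},\ \cC'_{q,1},\ \gamma_{gg,1},\
\gamma_{gq,1}\big\}
=\sum_{n\ge1}\big\{c_n,\ h_n,\ r\tilde h_n,\ g_n,\ r\tilde g_n\big\}\,
u^{n-1},
\end{equation}
where $n$ counts loops and $c_1=0$.

\subsection{Results through three loops}

The required inputs are \cite{CH,VMV,Luo2}
\begin{align}
\gamma_{qg,1}&=\frac{\nu}{3}\left(1+\frac53u+\frac{14}{9}u^2+\dots\right),
\nonumber\\
g_1&=-\frac{11}{12}-\frac\nu6,\qquad
g_2=-\frac{23\nu}{36}+\frac{r\nu}{6},\qquad
\tilde g_1=-\frac34,\qquad \tilde g_2=\frac14-\frac{5\nu}{9},\nonumber\\
g_3&=-\frac{395}{108}+\frac{11\zeta_2}{12}+\frac{\zeta_3}{2}
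-\nu\left(\frac{71}{108}-\frac{\zeta_2}{6}\right)
+r\nu\left(\frac{43}{54}-\frac{\zeta_2}{3}\right),\nonumber\\
\tilde g_3&=-\frac{395}{108}+\frac{11\zeta_2}{12}+\frac{\zeta_3}{2}
-\nu\left(\frac{151}{216}-\frac{\zeta_2}{6}\right)
+r\nu\left(\frac{95}{108}-\frac{\zeta_2}{3}\right),\nonumber\\
c_2&=-\frac{395}{54}+\frac{11\zeta_2}{6}+3\zeta_3
+\frac{121\nu}{216}-\frac{r\nu}{12}.
\end{align}
None of them involves the spin-flip distribution.

We insert $s=1+u+u^2+(1+2\zeta_3)u^3+\dots$ into Eqs.~(\ref{Cg}) and
(\ref{Cq}). At one loop, $h_1=g_1-\beta-t_0=-1$ and
$\tilde h_1=\tilde g_1-\frac14=-1$. These agree with the moment
$1/N-1/(N+1)$ of $\zb/z$. At the next two orders,
\begin{align}
h_2&=h_1+g_1+g_2+\tfrac13r\nu-2\beta-t_1,\nonumber\\
\tilde h_2&=h_1+\tilde g_1+\tilde g_2-2\beta-t_1,\nonumber\\
h_3&=h_2+c_2+g_1+g_2+g_3+\tfrac89r\nu-3\beta-t_2,\nonumber\\
\tilde h_3&=h_2+c_2+\tilde g_1+\tilde g_2+\tilde g_3
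+\tfrac59r\nu-3\beta-t_2 .
\end{align}
With Eq.~(\ref{tn}) these become
\begin{align}
h_2&=-\frac{37}{36}-\zeta_2-\frac{17\nu}{36}+\frac{r\nu}{2},\qquad
\tilde h_2=-\frac{11}{18}-\zeta_2-\frac{2\nu}{9},\nonumber\\
h_3&=-\frac{505}{54}-\frac{\zeta_2}{12}+\frac{\zeta_3}{2}
-\nu\left(\frac78-\frac{\zeta_2}{6}\right)
+r\nu\left(\frac{245}{108}-\frac{\zeta_2}{3}\right),\nonumber\\
\tilde h_3&=-\frac{965}{108}-\frac{\zeta_2}{12}+\frac{\zeta_3}{2}
-\nu\left(\frac23-\frac{\zeta_2}{6}\right)
+r\nu\left(\frac{50}{27}-\frac{\zeta_2}{3}\right).
\end{align}

For comparison with the direct calculation, write
$\cC'_a(x)=\sum_n(\alpha_s/4\pi)^nI'^{(n)}_{ga}(x)$ and $L=\ln x$. With
$C_A=3$ and $C_F=4/3$, our coefficients give, as $x\to0$,
\begin{align}
xI'^{(2)}_{gg}&\to-144L-384.871-12N_f,\nonumber\\
xI'^{(2)}_{gq}&\to-64L-144.387-4.74074N_f,\nonumber\\
xI'^{(3)}_{gg}&\to864L^2+(15358.3-94.2867N_f)L+\cO(1),\nonumber\\
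xI'^{(3)}_{gq}&\to384L^2+(6505.91-47.8311N_f)L+\cO(1).
\label{check}
\end{align}
All eight NLL numbers agree with the $1/x$ terms in Sec.~3.2.1 of
Ref.~\cite{Zhu}, to every digit printed there.

\subsection{Results at four loops}

Two more inputs are needed. They are given in Eq.~(2.32) of Ref.~\cite{BM}
and Appendix~B of Ref.~\cite{EMV}:
\begin{align}
g_4={}&-\frac{1205}{162}+\frac{67\zeta_2}{36}-\frac{11\zeta_3}{2}
+\frac{5\zeta_4}{8}
-\nu\left(\frac{233}{162}-\frac{13\zeta_2}{36}+\frac{\zeta_3}{3}\right)
\nonumber\\
&+r\nu\left(\frac{617}{243}-\frac{13\zeta_2}{18}+\frac{2\zeta_3}{3}\right),
\nonumber\\
c_3={}&-\frac{1181}{81}+\frac{469\zeta_2}{108}+\frac{11\zeta_3}{12}
+\frac{49\zeta_4}{24}
-\nu\left(\frac{49}{324}-\frac{4\zeta_2}{27}+\frac{5\zeta_3}{6}\right)
\nonumber\\
&+r\nu\left(\frac{311}{486}-\frac{8\zeta_2}{27}+\zeta_3\right).
\end{align}
The $u^3$ term of Eq.~(\ref{Cg}) reads
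\begin{equation}
h_4=h_3+c_3+g_1+g_2+g_3+g_4+\tfrac{38}{27}r\nu-4\beta-t_3
+2\zeta_3\,(g_1-4\beta-t_0).
\end{equation}
Hence
\begin{align}
h_4={}&-\frac{4223}{162}+\frac{179\zeta_2}{54}-\frac{179\zeta_3}{12}
-\frac{\zeta_4}{12}
-\nu\left(\frac{2113}{648}-\frac{91\zeta_2}{108}+\frac{\zeta_3}{6}\right)
\nonumber\\
&+r\nu\left(\frac{2533}{324}-\frac{91\zeta_2}{54}+\frac{5\zeta_3}{3}\right).
\label{h4}
\end{align}
Together with the LL term $(1+4\zeta_3)u^4$ from Eq.~(\ref{LL}), this gives
\begin{equation}
xI'^{(4)}_{gg}\to-20073.2\,L^3-(400579-3656.07N_f)\,L^2+\cO(L).
\end{equation}
For $N_f=5$, the new term is opposite in sign to the LL term and exceeds it
for $\ln(1/x)\lesssim19$. The quark coefficient $\tilde h_4$ follows from
Eq.~(\ref{Cq}) in the same way, given the four-loop NLL term of
$\gamma_{gq}$. NLL BFKL evolution does not fix that term \cite{BM}.

\section{Summary and Conclusions}\label{sec:sum}

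We have extended the all-order relation between the spin-flip and
unpolarized gluon distributions from LL to NLL accuracy at small $x$. The
derivation rests on TMD factorization and high-energy factorization, as
stated in Sec.~\ref{sec:not}. The result is Eq.~(\ref{main}), whose
solution (\ref{rho}) fixes all spin-flip terms in the diphoton cross
section (\ref{W}). It agrees with the existing calculations through three
loops and yields the four-loop coefficient (\ref{h4}). The relation does
not depend on the hard process, so it applies equally to Higgs bosons and
other color-singlet states produced in gluon fusion.

Two limitations should be kept in mind. First, we have determined the
degree of polarization, and not the NLL normalization of the unpolarized
distribution. The individual coefficients $h_n$ with $n\ge5$ require that
normalization beyond three loops. Second, we give no numerical cross
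sections. Like other strict NLL expansions, Eq.~(\ref{rho}) is singular at
$M_s=1/2$. Phenomenological use calls for the usual collinear and
running-coupling improvements \cite{BM} and for matching to the three-loop
coefficients.

\appendix

\section{The amplitude for perpendicular polarization}\label{app:amp}

The impact factor does not depend on the target. We extract it from a fast
parton of momentum $p$, with $p^+$ much larger than all other plus momenta.
In the gauge $n\cdot A=A^+=0$, the TMD operator measures the transverse
field, and its lightlike Wilson line does not radiate. The gluon propagator
has the numerator
\begin{equation}
d^{\mu\nu}(q)=-g^{\mu\nu}+\frac{q^\mu n^\nu+n^\mu q^\nu}{q^+}.
\end{equation}
At leading power in $q^+/p^+$ the parton couples through $p_\nu$, and
\begin{equation}
d^{\mu\nu}(q)\,p_\nu=\frac{p^+}{q^+}\,q_\perp^\mu,\qquad
e_\mu d^{\mu\nu}(k)=-e^\nu,\qquad e_\nu p^\nu=0 .
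\label{props}
\end{equation}
The first relation shows that a single emitted gluon has polarization
$\bq/q$, which gives the Born impact factor. The other two show that all
graphs in which the measured gluon attaches directly to the fast parton
vanish for polarization $\be$.

One graph remains. In it the gluon $q$, with $q^-=0$, splits into the
measured gluon $k$ and an on-shell gluon $\ell$ of polarization $\epsilon$.
With $k^+=zq^+$ and $k^-=-\ell^-$,
\begin{equation}
k^\mu k_\mu=-\frac{\Delta}{\zb},\qquad
q^\mu\epsilon_\mu=k^\mu\epsilon_\mu
=\frac{\bl\cdot\beps}{\zb}-\bq\cdot\beps .
\end{equation}
Contracting the three-gluon vertex with $e$, $\epsilon$, and $q_\perp$
gives $gf^{abc}V$. Using $(\bk-\bl)\cdot\bq=k^2-\ell^2$ and
$\be\cdot\bq=\be\cdot\bl$, we have
\begin{align}
V&=(\be\cdot\beps)(k^2-\ell^2)+2(\be\cdot\bl)(\bq\cdot\beps)
+2(\be\cdot\bl)\left(\frac{\bl\cdot\beps}{\zb}-\bq\cdot\beps\right)
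\nonumber\\
&=\beps\cdot\left[(k^2-\ell^2)\,\be+\frac{2(\be\cdot\bl)}{\zb}\,\bl\right].
\end{align}
Since $\zb(k^2-\ell^2)+\ell^2=\Delta$, the sum over $\epsilon$ is
\begin{equation}
\sum_\epsilon\frac{|V|^2}{(k^\mu k_\mu)^2}
=\frac{\zb^2(k^2-\ell^2)^2}{\Delta^2}+\frac{4(\be\cdot\bq)^2}{\Delta}.
\end{equation}

We multiply by $g^2C_A/q^2$, by the phase space
$dz\,d^2\bk/(16\pi^3\zb)$, and by the factor $z$ from the normalization of
the number operator. The function $D$ is twice the resulting density per
$d^2\bk/\pi$. For $z<1$ we obtain $\ab K$, with
\begin{equation}
K=\frac{z}{2\zb q^2}\left[\frac{\zb^2(k^2-\ell^2)^2}{\Delta^2}
+\frac{4(\be\cdot\bq)^2}{\Delta}\right].
\end{equation}
As $z\to1$, this reduces to the polarization weight $2(\be\cdot\bq)^2/q^2$
times the eikonal factor $1/(\zb\ell^2)$. At this order the soft
subtraction removes eikonal emission beyond the rapidity of the produced
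pair \cite{Collins,EKMP}. That region is $\zb<\ell/Q$, so
\begin{equation}
\frac1{\zb}\to\frac{1}{(1-z)_+}+\frac{\delta(1-z)}{2}\ln\frac{Q^2}{\ell^2}.
\end{equation}
This establishes Eq.~(\ref{K}).

For $q\to0$ and $z<1$, the azimuthal average of $K$ is
$z(1+\zb^2)/(\zb k^2)$. This equals $(P_{gg}-P'_{gg})/(2C_Ak^2)$, where
$P'_{gg}=2C_A\zb/z$ is the spin-flip splitting function of
Ref.~\cite{NBBY}. For an incoming quark, the corresponding difference is
$C_F(1+\zb^2)/z-2C_F\zb/z=C_Fz$ \cite{CG}. The logarithm does not
contribute to $\mathcal T^{\rm LO}_g$, because $E'(0)=0$. At $N=0$,
therefore,
\begin{equation}
\mathcal T_g^{\rm LO}=\ab\int_0^1\!dz\,\frac{z(1+\zb^2)}{(1-z)_+}
=-\frac56\ab,\qquad
\mathcal T_q^{\rm LO}=\frac{r\ab}{2}\int_0^1\!dz\,z=\frac{r}{4}\ab .
\end{equation}

\section{Derivation of the Mellin transform}\label{app:mel}

We take $0<M<1$, where the integrals converge, and continue to $M=0$ at the
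end. Write $\ln(Q^2/\ell^2)=\ln(Q^2/k^2)+\ln(k^2/\ell^2)$ and treat the
first logarithm as a constant. Then $K$ is rotation invariant and
homogeneous of degree $-2$. The integral over $\bq$ at fixed $k$ can thus
be traded for one over $\bk$ at fixed $q$:
\begin{equation}
D_g=\frac{\ab R}{k^2}\Big(\frac{k^2}{\mu^2}\Big)^M
M\int_0^1\!dz\,\langle K\rangle,\qquad
\langle X\rangle\equiv\int\frac{d^2\bk}{\pi}\,(k^2)^{-M}X\Big|_{q^2=1}.
\label{avg}
\end{equation}
Here $\Delta=k^2-2z\,\bk\cdot\bq+z$. We combine $\Delta$ and $k^2$ with a
Feynman parameter $v$, using
\begin{equation}
v\Delta+\bar vk^2=k'^2+w\bar w,\qquad \bk'=\bk-w\bq,\qquad w=vz,
\end{equation}
where $\bar v=1-v$ and $\bar w=1-w$. The two numerators in $K$ are
$(k^2-\ell^2)^2=(2\bk\cdot\bq-1)^2$ and
$k^2(\be\cdot\bq)^2=(\bk\times\bq)^2$. Their averages over the direction of
$\bk'$ are $2k'^2+(1-2w)^2$ and $k'^2/2$. Integration over $\bk'$ gives
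\begin{align}
U(z)&\equiv\left\langle\frac{(k^2-\ell^2)^2}{\Delta^2}\right\rangle
=\int_0^1\!dv\,v\bar v^{M-1}
\left[\frac{2}{(w\bar w)^{M}}+\frac{M(1-2w)^2}{(w\bar w)^{M+1}}\right]
\nonumber\\
&=-\frac{1}{1-M}\frac{d^2}{dz^2}\int_0^1\frac{dv}{v}\,
\bar v^{M-1}(w\bar w)^{1-M},\\
A(z)&\equiv2M\left\langle\frac{(\be\cdot\bq)^2}{\Delta}\right\rangle
=\int_0^1\!dv\,\frac{\bar v^M}{(w\bar w)^{M}},\qquad A(1)=\frac1{1-M}.
\end{align}

At $z=1$ the same method yields
\begin{equation}
2M\left\langle\frac{(\be\cdot\bq)^2}{\ell^2}
\Big(\frac{k^2}{\ell^2}\Big)^{\eta}\right\rangle
=\frac{\Gamma(1+M)\,\Gamma(1-M+\eta)\,\Gamma(1-\eta)}
{\Gamma(2-M)\,\Gamma(1+M-\eta)\,\Gamma(1+\eta)}.
\end{equation}
Its logarithmic derivative at $\eta=0$ is
$\psi(1-M)+\psi(1+M)+2\gamma_E=E'/E$. The $\delta(1-z)$ term of $K$
therefore produces the square bracket in Eq.~(\ref{Dg}). The other terms
define
\begin{equation}
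t(M)=\frac M2\int_0^1\!dz\,z\zb\,U(z)
+\int_0^1\!dz\,\frac{zA(z)}{(1-z)_+}.
\label{tdef}
\end{equation}

To evaluate Eq.~(\ref{tdef}), introduce
\begin{equation}
a_m=\frac{\Gamma(m+M)\Gamma(m+1-M)}{(m!)^2},\qquad
(m+1)^2a_{m+1}=(m+M)(m+1-M)\,a_m .
\label{rec}
\end{equation}
At large $m$, $a_m=1/m+\cO(m^{-2})$. Expanding the powers of $\bar w=1-vz$
and integrating over $v$, we find
\begin{equation}
U=\sum_{m\ge0}a_m\frac{(m+1-M)(m-M)}{m+M-1}\,z^{m-1-M},\qquad
A=M\sum_{m\ge0}\frac{a_m}{m+1}\,z^{m-M}.
\end{equation}
Both series have positive terms and may be integrated term by term.

For the first integral in Eq.~(\ref{tdef}), let
$Z(\lambda)=\sum_ma_m/(m+\lambda)$, so that $\Phi=Z(1-M)$. Then
\begin{equation}
\int_0^1\!dz\,z\zb\,U=\sum_m\frac{a_m(m-M)}{(m+M-1)(m+2-M)}
=\frac{(1-2M)Z(M-1)+2Z(2-M)}{3-2M}.
\end{equation}
By Eq.~(\ref{rec}), the following sum telescopes:
\begin{equation}
\sum_{m\ge0}a_m\left[\frac{(m+M)(m+1-M)}{m+1+\lambda}
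-\frac{m^2}{m+\lambda}\right]
=\lim_{m\to\infty}\frac{m^2a_m}{m+\lambda}=1 .
\end{equation}
The choices $\lambda=M-1$ and $\lambda=1-M$ give
\begin{equation}
Z(M-1)=-\frac{1}{(1-M)^2},\qquad 2Z(2-M)=\frac{1}{1-M}+(1-M)\Phi .
\end{equation}
Consequently,
\begin{equation}
\frac M2\int_0^1\!dz\,z\zb\,U
=\frac{M}{2(3-2M)}\left[\frac{M}{(1-M)^2}+(1-M)\Phi\right].
\label{first}
\end{equation}

For the second integral, put $p_m=ma_m$. Equation~(\ref{rec}) implies
$p_{m+1}-p_m=M(1-M)a_m/(m+1)$, and hence
\begin{equation}
\int_0^1\!dz\,\frac{zA}{(1-z)_+}
=-\frac{1}{1-M}\sum_{m\ge0}(p_{m+1}-p_m)\big[\psi(m+2-M)+\gamma_E\big].
\end{equation}
After summation by parts, the first $n$ terms of this sum equal
\begin{equation}
p_n\big[\psi(n+1-M)+\gamma_E\big]-\sum_{m<n}a_m
+(1-M)\sum_{m<n}\frac{a_m}{m+1-M}.
\label{parts}
\end{equation}
As $z\to1$,
\begin{equation}
\sum_ma_mz^m=\Gamma(M)\Gamma(1-M)\,{}_2F_1(M,1-M;1;z)
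=-\ln(1-z)+\chi(M)+o(1).
\end{equation}
Since $a_m-1/m$ is summable, Abel's theorem gives
$\sum_{m<n}a_m=\ln n+\gamma_E+\chi(M)+o(1)$. Expression (\ref{parts})
therefore tends to $(1-M)\Phi-\chi$, and
\begin{equation}
\int_0^1\!dz\,\frac{zA}{(1-z)_+}=\frac{\chi(M)}{1-M}-\Phi(M).
\label{second}
\end{equation}
The sum of Eqs.~(\ref{first}) and (\ref{second}) is Eq.~(\ref{t}).

It remains to expand in $M$. The $m=0$ term of $\Phi$ is
$\pi/[(1-M)\sin\pi M]$. For $m\ge1$,
\begin{equation}
\frac{a_m}{m+1-M}=\frac1{m^2}\left(1-\frac{1}{m+1-M}\right)
\big[1+M^2\psi'(m)+\cO(M^4)\big].
\end{equation}
For $j=2,3,4$, the sums $\sum_{m\ge1}m^{-2}(m+1)^{-j}$ equal $2\zeta_2-3$,
$3\zeta_2+\zeta_3-6$, and $4\zeta_2+2\zeta_3+\zeta_4-10$. We also need
\begin{equation}
\sum_{m\ge1}\frac{\psi'(m)}{m(m+1)}=1,\qquad
\sum_{m\ge1}\frac{\psi'(m)}{m^2(m+1)^2}=\frac72\zeta_4+\zeta_2-5 .
\end{equation}
These follow from partial fractions and $\psi'(m)=\sum_{n\ge m}n^{-2}$. The
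result is
\begin{equation}
\Phi=\frac1M+2+(4-\zeta_2)M+(8-2\zeta_2-\zeta_3)M^2
+\Big(16-4\zeta_2-2\zeta_3-\frac{11}{4}\zeta_4\Big)M^3+\cO(M^4).
\end{equation}
Inserting this and $\chi=1/M+2\zeta_3M^2+\cO(M^4)$ into Eq.~(\ref{t}) gives
Eq.~(\ref{tn}).

\end{document}
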